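\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\st}{\,:\,}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boI}{\mathcal{I}}
\newcommand{\boW}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Matching upper and lower concentration bounds for Young towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every aperiodic Young tower, invertible or not, we determine up to
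constants the largest deviation probabilities of a separately Lipschitz
observable with prescribed Lipschitz constants. The return time is only
assumed to be integrable. The answer is explicit in terms of its law, and
it is attained by a weighted count of the visits to a single partition
element. We deduce two-sided moment estimates, and necessary and
sufficient conditions for polynomial, stretched exponential and
exponential concentration.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Let $T$ be a map of a metric space $(X,d)$, preserving a probability
measure $\mu$. A function $K$ on $X^n$ is separately Lipschitz with
constants $L=(L_0,\dotsc,L_{n-1})$ if
\[
|K(x_0,\dotsc,x_{n-1})-K(y_0,\dotsc,y_{n-1})|\leq \sum_j L_j\, d(x_j,y_j).
\]
We keep the letter $K$ for the random variable $K(x,Tx,\dotsc,T^{n-1}x)$
on $(X,\mu)$, and we write $\norm{L}_s=(\sum L_j^s)^{1/s}$. A
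concentration inequality bounds the fluctuations of $K$ in terms of $L$,
uniformly in $K$ and $n$. The usual ones are
\begin{align}
\label{eq_exp} \E(e^{K-\E K})&\leq e^{C\norm{L}_2^2},\\
\label{eq_poly} \E(|K-\E K|^Q)&\leq C\norm{L}_2^Q,\\
\label{eq_weak} \mu\{|K-\E K|>t\}&\leq Ct^{-Q}\norm{L}_2^Q,
\end{align}
known as exponential, polynomial and weak polynomial concentration.

For systems modeled by the towers of Young \cite{Y98,Y99}, these
inequalities are governed by the return time $\phi$ to the basis.
Chazottes and Gou\"ezel \cite{CG} proved~\eqref{eq_exp} when $\phi$ has
exponential tails, and~\eqref{eq_poly} with $Q=2q-2$ when $\phi$ has a
moment of order $q\geq 2$. For tails $O(n^{-q})$ with $q>2$, they
obtained~\eqref{eq_weak} in non-invertible towers and left the invertible
case open. Gou\"ezel and Melbourne \cite{GM} upgraded this
to~\eqref{eq_poly} and bounded all moments for all $q>1$. (Their proofs
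are written for non-invertible towers, and they indicate that the results
carry over to invertible ones.) Still in the non-invertible case,
Dedecker, Gou\"ezel and Merlev\`ede \cite{DGM} proved inequalities of
Fuk--Nagaev type, and Cuny, Dedecker and Merlev\`ede \cite{CDM} treated
stretched exponential tails. Large deviations of Birkhoff sums in
invertible towers were recently studied by Alves, Matias and Melbourne
\cite{AMM}. In the converse direction, \eqref{eq_exp} is known to require
exponential tails for Markov chains \cite{DG} and for renewal processes
\cite{CGT}.

Each of these upper bounds is tied to one scale of tails, and sees $L$
only through a few $\ell^s$ norms. Optimality then means that the bound
is attained for some tails and some $L$. Our aim is to find the best bound
for \emph{each} tower, \emph{each} sequence $L$ and \emph{each} size of
deviation. Let $P$ be a partition element in the basis of an aperiodic
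Young tower, and let $S_L=\sum L_j 1_P\circ T^j$. We will show that, if
$M$ is a median of $K$,
\begin{equation}
\label{eq_comparison}
\mu\{|K-M|>Ct\}\leq C\inf_{z\in\R}\mu\{|S_L-z|>t\}
\qquad\text{for all }t>0,
\end{equation}
where $C$ depends only on the tower. Since $S_L$ is itself separately
Lipschitz with constants $L$, only the value of $C$ can be improved.
Moreover, both sides are comparable to an explicit function of $L$, $t$
and the law of $\phi$ (Theorem~\ref{thm_main}). No decay or regularity of
the tails is required beyond the integrability of $\phi$, and the tower
may be invertible, with non-uniform contraction. To our knowledge, such
two-sided estimates were not available even for non-invertible towers with
polynomial tails. For sums of independent variables, estimates in this
spirit are due to Hitczenko and Montgomery-Smith \cite{HM}.

The upper bound starts from a martingale decomposition, as in \cite{CG}.
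The increments are estimated by coupling, as in \cite{CR}, and the
coupling is built on the regenerative structure of Gibbs measures, which
goes back to Lalley \cite{La} and was developed for towers by Korepanov
\cite{Ko}. The main new point is that the increment attached to an
excursion is controlled by a fixed average of the \emph{truncated} weights
of its translates. Convexity and stationarity then remove the average,
and no rate of mixing is needed. For the lower bound, we uncover
independent random signs in $S_L$ by pairing each long excursion with a
typical piece of orbit of the same duration.

\bigskip

\textbf{Outline of the article:} Section~\ref{sec_towers} contains the
definitions, the main theorem and the regeneration lemma. The upper bound
is proved in Section~\ref{sec_upper} and the lower bound in
Section~\ref{sec_lower}. In Section~\ref{sec_applications}, we compute the
best moment bounds and identify the towers which satisfy~\eqref{eq_exp},
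\eqref{eq_poly} or~\eqref{eq_weak}.

The letters $C$ and $c$ stand for positive constants whose values may
change. They never depend on $K$, $L$, $n$ or $t$.

\section{Young towers with arbitrary tails}
\label{sec_towers}

We describe towers through their symbolic coding. Let $A$ be a finite or
countable alphabet with at least two letters, let $\beta\in(0,1)$, and let
$s(\omega,\omega')=\inf\{k\geq 0\st\omega_k\neq\omega'_k\}$ on $A^\N$. The
data are the following.
\begin{enumerate}
\item A shift-invariant probability measure $\nu$ on $A^\N$. Its inverse
jacobian $g$, defined by $\nu(\alpha B)=\int_B g(\alpha\omega)\dd\nu(\omega)$
for $\alpha\in A$, is positive and satisfies
\[
|\log g(\alpha\omega)-\log g(\alpha\omega')|\leq C_g\beta^{s(\omega,\omega')}.
\]
\item A return time $\phi:A\to\{1,2,\dotsc\}$ with
$\sum\phi(\alpha)\nu[\alpha]<\infty$ and $\gcd\phi(A)=1$.
\end{enumerate}
The tower is $\Delta=\{(\omega,\ell)\in A^\Z\times\N\st\ell<\phi(\omega_0)\}$.
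The map $T$ increases $\ell$ by one when this is possible. Otherwise, it
shifts $\omega$ and resets $\ell$ to $0$. The invariant probability measure
$\mu$ is proportional to the product of the natural extension of $\nu$ with
the counting measure. The partition elements $\Delta_{\alpha,\ell}$ are
obtained by fixing $\omega_0=\alpha$ and $\ell$, and the basis is
$\Delta_0=\{\ell=0\}$. Points with different heights are at distance $1$,
and
\[
d((\omega,\ell),(\omega',\ell))=\beta^{\inf\{|k|\st\omega_k\neq\omega'_k\}}.
\]
Up to a bounded factor in the distance, this is the invertible non-uniform
Young tower of \cite[Section 5]{CG}.

An \emph{interval} is a finite nonempty interval of $\Z$. Let
$m_h=\mu\{x\in\Delta_0\st\phi=h\}$, so that $\sum hm_h=1$, and write
$\mu(\phi\geq n)=\sum_{h\geq n}m_h$. Extend $L$ by zero to $\Z$, and set
\[
m(I)=m_{|I|},\qquad L(I)=\sum_{j\in I}L_j,\qquad
w_t(I)=\min(1,L(I)/t).
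\]
For a nonnegative function $w$ on intervals, let
\[
Z(w)=\sum_{\boI}\prod_{I\in\boI}m(I)\bigl(\cosh w(I)-1\bigr),
\]
where $\boI$ runs over the finite families of pairwise disjoint intervals
(the empty family contributes $1$). Finally, for $t>0$, let
\begin{equation}
\label{eq_Theta}
N_L(t)=\sum_{I\st L(I)>t}m(I),\qquad
\Theta_L(t)=\min\Bigl(1,\ N_L(t)+\inf_{\lambda\geq0}e^{-2\lambda}Z(\lambda w_t)\Bigr).
\end{equation}
The term $N_L$ accounts for deviations caused by a single excursion away
from the basis. The other term is a Chernoff bound for the combined effect
of many excursions. Note that $\Theta_L$ is nonincreasing, and unchanged
when $L$ and $t$ are multiplied by the same number.

\begin{thm}
\label{thm_main}
Let $(\Delta,T,\mu)$ be a Young tower as above, and let $a\in A$. There
exists $C>0$ such that the following holds for all $n$, all nonnegative
$L=(L_0,\dotsc,L_{n-1})$ and all $t>0$.
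\begin{enumerate}
\item If $K$ is separately Lipschitz with constants $L$ and $M$ is a
median of $K$, then
\[
\mu\{|K-M|>Ct\}\leq C\,\Theta_L(t).
\]
\item The observable $S_L=\sum_j L_j1_{\Delta_{a,0}}\circ T^j$ satisfies,
for all $z\in\R$,
\[
\mu\{|S_L-z|>t/C\}\geq \Theta_L(t)/C.
\]
\end{enumerate}
In particular, \eqref{eq_comparison} holds.
\end{thm}

\begin{rmk}
The theorem also holds for non-invertible towers and for uniform towers in
the sense of \cite{CG}. Indeed, they are Lipschitz factors of $\Delta$, and
$1_{\Delta_{a,0}}$ is $1$-Lipschitz in each of them. The upper bound passes
to every Lipschitz factor, hence to the systems modeled by these towers,
and to separately H\"older observables by changing $\beta$. The lower bound
concerns the tower itself: a factor may be more concentrated.
\end{rmk}

\subsection{Regeneration}

Call a probability measure on $A^\N$ \emph{$G$-regular} if it has a density
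$\rho$ with respect to $\nu$ such that
$|\log\rho(\omega)-\log\rho(\omega')|\leq G\beta^{s(\omega,\omega')}$. Then
$e^{-G}\leq\rho\leq e^G$. If $\omega$ has such a law then, given
$\omega_0=\alpha$, the shifted sequence has a density proportional to
$g(\alpha\,\cdot)\rho(\alpha\,\cdot)$, and its law is $(C_g+\beta
G)$-regular. We fix $\Gamma$ with $C_g+\beta(\Gamma+1)\leq\Gamma$, and
\emph{regular} will mean $\Gamma$-regular. The \emph{duration} $\phi(W)$ of
a finite word $W$ is the sum of the return times of its letters.

The next lemma is a version of the construction in \cite{Ko}. We include
its short proof.

\begin{lem}
\label{lem_regeneration}
There exist $\eta\in(0,1)$ and an integrable random variable $U$ with the
following property. Any regular law is the law of a concatenation
$V\omega$, where $\omega$ has law $\nu$ and $V$ is an independent finite
word, which is empty with probability $\eta$ and whose duration is
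stochastically dominated by $U$.
\end{lem}
\begin{proof}
Let $\eta=e^{-\Gamma}/(\Gamma+1)$, and write a regular density as
$\rho=\eta+(1-\eta)\tilde\rho$. On $[-\Gamma,\infty)$, the derivative of
$y\mapsto\log(e^y-\eta)$ is at most $(\Gamma+1)/\Gamma$. Hence
$\tilde\rho\nu$ is $(\Gamma+1)$-regular. To sample from $\rho\nu$, toss a
coin. With probability $\eta$, stop and draw the whole sequence from $\nu$.
Otherwise, draw only the first letter from $\tilde\rho\nu$. The conditional
law of the remaining sequence is regular, so the procedure can be repeated
with a new coin.

Let $V$ consist of the letters drawn before stopping. Their number is
geometric. Given the previous steps, each of them satisfies $\phi>k$ with
probability at most $\min(1,e^{\Gamma+1}\nu\{\phi(\omega_0)>k\})$. We take
for $U$ a geometric sum of independent variables with this summable tail.
\end{proof}

A probability measure on nonempty words is \emph{regenerating} if $W\omega$
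has law $\nu$ whenever $W$ has this law and $\omega$ is independent with
law $\nu$. An infinite concatenation of independent words with a
regenerating law has law $\nu$. It follows that, if such a concatenation is
stopped at a finite stopping time $\geq1$, the resulting word again has a
regenerating law. Mixtures of regenerating laws are also regenerating.

Draw the first letter $\alpha$ of a sequence with law $\nu$, apply
Lemma~\ref{lem_regeneration} to the conditional law of the rest, and let
$\pi$ be the law of the word $\alpha V$. Then $\pi$ is regenerating, its
mean duration is finite, and $\pi(\alpha)=\eta\nu[\alpha]$ for every
one-letter word $\alpha$. In particular, the law of the duration is
aperiodic.

\subsection{Excursions}

The \emph{excursions} of $x\in\Delta$ are the intervals $[p,p')$, where
$p<p'$ are consecutive times in $\Z$ at which the orbit of $x$ lies in
$\Delta_0$. They form a random partition $\boE$ of $\Z$, and
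$\mu\{I\in\boE\}=m(I)$. For $p\in\Z$, let $\boF_p$ be the $\sigma$-algebra
generated by the partition elements containing $T^jx$ for $j<p$. The first
time $\tau_p\geq p$ at which the orbit lies in $\Delta_0$ is
$\boF_p$-measurable.

We say that a random point $X$ of $\Delta$ is \emph{released at time}
$\tau\in\Z$ if $T^\tau X=(\omega,0)$, where $(\omega_k)_{k<0}$ is
deterministic and $(\omega_k)_{k\geq0}$ has a regular law. Conditionally on
$\boF_p$, the point $x$ is released at time $\tau_p$. Indeed, under the
natural extension of $\nu$, the law of $(\omega_k)_{k\geq0}$ given
$\omega_{-r},\dotsc,\omega_{-1}$ is regular for each $r$. This persists for
$r=\infty$ by martingale convergence, since any sequence of regular
densities has a subsequence converging pointwise to a regular density.

Let $C_1=e^\Gamma/\mu(\Delta_0)\geq1$. If $I$ starts at $p$, the event
$\{I\in\boE\}$ belongs to $\boF_{p+1}$, and
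\begin{equation}
\label{eq_conditional}
\mu(I\in\boE\mid\boF_p)\leq C_1m(I).
\end{equation}
Therefore $\mu\{\boI\subset\boE\}\leq\prod_{I\in\boI}C_1m(I)$ for any finite
family $\boI$ of disjoint intervals. Let $\psi=\log\cosh$. Expanding
$\prod_{I\in\boE}(1+(\cosh(w(I)/C_1)-1))$, and using the convexity bound
$C_1(\cosh(y/C_1)-1)\leq\cosh y-1$, we obtain for all $w\geq0$
\begin{equation}
\label{eq_Laplace}
\E\exp\Bigl(\sum_{I\in\boE}\psi(w(I)/C_1)\Bigr)\leq Z(w).
\end{equation}
By Jensen's inequality, this gives
\begin{equation}
\label{eq_Jensen}
\sum_I m(I)\,\psi(w(I)/C_1)\leq\log Z(w).
\end{equation}

\section{The upper bound}
\label{sec_upper}

This section proves the first half of Theorem~\ref{thm_main}. The mixing
of the tower enters through the following lemma only.

\begin{lem}
\label{lem_coupling}
There is a summable sequence $(\theta_k)_{k\geq0}$ of nonnegative numbers,
depending only on the tower, with the following property. Let $I=[p,p+h)$
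be an interval, and let $X$, $X'$ be released at times
$\tau,\tau'\in[p,p+h]$. Then $X$ and $X'$ can be coupled so that, whenever
$H\geq\max L_j$,
\[
\E\min\Bigl(H,\sum_{j\geq p}L_j\,d(T^jX,T^jX')\Bigr)
\leq\sum_{k\geq0}\theta_k\min(H,L(I+k)).
\]
\end{lem}

It is essential that the truncation survives on the right, and that
$\theta_k$ depends neither on $h$ nor on $H$. We first deduce the upper
bound, and prove the lemma in Subsection~\ref{subsec_coupling}.

Fix the constants
\[
\Lambda=1+\sum_{k\geq1}\beta^k+\sum_{k\geq0}\theta_k,\qquad
C_2=\Lambda C_1(2C_1+11),\qquad H=2C_2+1,
\]
and then an integer $k_1$ such that $H\sum_{k>k_1}\theta_k\leq1$. By
homogeneity we may take $t=1$, and we write $w=w_1$. Since $K$ can be
replaced by $-K$, it is enough to prove that
\begin{equation}
\label{eq_goal}
\mu\{K-M\geq H\}\leq(k_1+4)u
\end{equation}
whenever $\Theta_L(1)<u<\min(1/H,1/(2k_1+8))$. (If there is no such $u$,
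then $\Theta_L(1)$ is bounded below and the result is trivial.)

Fix such a $u$. Then $N_L(1)\leq u$, and $Z(\lambda w)\leq ue^{2\lambda}$
for some $\lambda$. As $Z\geq1$, we have $\lambda>0$ and
\begin{equation}
\label{eq_lambda}
e^{-2\lambda}\leq u,\qquad Z(\lambda w)\leq e^{2\lambda}.
\end{equation}
Moreover $L_j\leq1$ for all $j$, because $\sum_{I\ni j}m(I)=1>N_L(1)$.

\subsection{Bounding the martingale differences}

We work with the truncated observable $F=\min(H,(K-M)^+)$, which satisfies
\begin{equation}
\label{eq_F}
|F(x)-F(y)|\leq\min\Bigl(H,\sum_jL_j\,d(T^jx,T^jy)\Bigr).
\end{equation}
For $p\in\Z$, let $D_p=\E(F\mid\boF_{p+1})-\E(F\mid\boF_p)$. If $I\in\boE$,
let $I^{(k)}$ be the $k$-th excursion before $I$.

\begin{lem}
\label{lem_Dp}
If no excursion starts at $p$, then $D_p=0$. If $I\in\boE$ starts at $p$,
then
\begin{equation}
\label{eq_Dp}
|D_p|\leq\sum_{k\geq1}\beta^kL(I^{(k)})+\sum_{k\geq0}\theta_k\min(H,L(I+k)).
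\end{equation}
Moreover $F-\E F=\sum_{p\in\Z}D_p$, and the series converges absolutely.
\end{lem}
\begin{proof}
On the $\boF_p$-measurable set $\{T^px\notin\Delta_0\}$, the
$\sigma$-algebras $\boF_p$ and $\boF_{p+1}$ coincide. This gives the first
claim. If $I=[p,p+h)\in\boE$, the conditional laws of $x$ given $\boF_p$ and
$\boF_{p+1}$ are those of points $X$, $X'$ released at times $p$ and $p+h$,
with the same itinerary before $p$. For $j\in I^{(k)}$, we have
$d(T^jX,T^jX')\leq\beta^k$. Thus~\eqref{eq_Dp} follows from~\eqref{eq_F}
and Lemma~\ref{lem_coupling}. Summing over $I\in\boE$, we get
$\sum|D_p|\leq\Lambda\norm{L}_1$.

When $p\to+\infty$, $\E(F\mid\boF_p)$ tends to $F$. Now fix $h$ and let
$p\to-\infty$. By Lemma~\ref{lem_coupling}, the essential oscillation of
$\E(F\mid\boF_p)$ on $\{\tau_p\leq p+h\}$ is at most
$\sum_k\theta_kL([p,p+h)+k)$, which tends to $0$. The measure of this set
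does not depend on $p$, and is close to $1$ if $h$ is large. Hence the
$L^1$ limit of $\E(F\mid\boF_p)$ is constant, and equal to $\E F$.
\end{proof}

\subsection{Proof of the first half of Theorem~\ref{thm_main}}

Let $\kappa=\lambda/C_1$ and $\xi_p=\kappa D_p/\Lambda$. We use an
exponential supermartingale of the kind considered in \cite{De}. We have
$e^{y-\psi(y)}=1+\tanh y$, and $|y-\tanh y|\leq\psi(y)$ (compare the
derivatives $\tanh^2y$ and $\tanh y$ for $y\geq0$). Since $\xi_p$ is
conditionally centered,
\[
\E(e^{\pm\xi_p-\psi(\xi_p)}\mid\boF_p)\leq1+\E(\psi(\xi_p)\mid\boF_p)
\leq e^{\E(\psi(\xi_p)\mid\boF_p)}.
\]
By successive conditioning and Fatou's lemma, the exponential of
$\sum_p[\pm\xi_p-\psi(\xi_p)-\E(\psi(\xi_p)\mid\boF_p)]$ has integral at
most $1$. Therefore, outside a set of measure at most
$2e^{-2\lambda}\leq2u$,
\begin{equation}
\label{eq_selfnorm}
\frac{\kappa}{\Lambda}|F-\E F|\leq
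2\lambda+\sum_p\psi(\xi_p)+\sum_p\E(\psi(\xi_p)\mid\boF_p).
\end{equation}
We will bound both sums by multiples of $\lambda$ which do not involve $H$.

Let $\Omega$ be the event that $L(I+k)\leq1$ for all $I\in\boE$ and all
$0\leq k\leq k_1$. Its complement has measure at most
$(k_1+1)N_L(1)\leq(k_1+1)u$. Put $\tilde\theta_k=\theta_k$ for $k\leq k_1$
and $\tilde\theta_k=H\theta_k$ for $k>k_1$, so that
$\sum_{k\geq1}\beta^k+\sum_{k\geq0}\tilde\theta_k\leq\Lambda$. Define
\[
\Psi_k=\sum_{I\in\boE}\psi(\kappa w(I+k)),\qquad
\Psi=\frac1\Lambda\Bigl(\sum_{k\geq1}\beta^k\Psi_0
+\sum_{k\geq0}\tilde\theta_k\Psi_k\Bigr).
\]
The variables $\Psi_k$ all have the same law, by invariance of $\mu$, and
$\E e^{\Psi_0}\leq e^{2\lambda}$ by~\eqref{eq_Laplace}
and~\eqref{eq_lambda}. By convexity, $\E e^{\Psi}\leq e^{2\lambda}$. Hence
$\Psi\leq4\lambda$ outside a set of measure at most $u$.

Since $\min(H,L(J))\leq Hw(J)$ for every interval $J$, the
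bound~\eqref{eq_Dp} gives on $\Omega$
\[
|D_p|\leq\sum_{k\geq1}\beta^kw(I^{(k)})+\sum_{k\geq0}\tilde\theta_kw(I+k).
\]
The function $\psi$ is even and convex with $\psi(0)=0$, and $I\mapsto
I^{(k)}$ is a bijection of $\boE$. It follows that
$\sum_p\psi(\xi_p)\leq\Psi$ on $\Omega$.

For the last sum in~\eqref{eq_selfnorm}, we apply convexity directly
to~\eqref{eq_Dp}. If $I\in\boE$ starts at $p$,
\[
\psi(\xi_p)\leq\frac1\Lambda\sum_{k\geq1}\beta^k\psi(\kappa L(I^{(k)}))
+\frac1\Lambda\sum_{k\geq0}\theta_k\,\psi\bigl(\kappa\min(H,L(I+k))\bigr).
\]
We extend both terms by zero when no excursion starts at $p$. The first one
is $\boF_p$-measurable, and its sum over $p$ is at most $\Psi$ on $\Omega$.
By~\eqref{eq_conditional} and the translation invariance of $m$, the
conditional expectations of the second one add up to at most
\[
C_1\sum_Im(I)\psi\bigl(\kappa\min(H,L(I))\bigr)
\leq C_1\sum_Im(I)\psi(\kappa w(I))+C_1\kappa HN_L(1)
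\leq(2C_1+1)\lambda.
\]
Here we used $\psi(y)\leq|y|$, then~\eqref{eq_Jensen}, \eqref{eq_lambda} and
$Hu\leq1$.

Altogether, outside a set of measure at most $(k_1+4)u<1/2$, the right side
of~\eqref{eq_selfnorm} is at most $(2C_1+11)\lambda$, so that $|F-\E F|\leq
C_2$. Since $F$ vanishes with probability at least $1/2$, we deduce that
$\E F\leq C_2$. Outside the same set, we therefore have $F\leq2C_2<H$. This
proves~\eqref{eq_goal}. \qed

\subsection{Proof of Lemma~\ref{lem_coupling}}
\label{subsec_coupling}

We use coalescing renewal paths, as in the urn model of \cite{HS}. Let
$(W_r)_{r\in\Z}$ be independent words with law $\pi$. The \emph{path} from
an integer is its forward orbit under $r\mapsto r+\phi(W_r)$. Reading the
words along a path produces a sequence with law $\nu$.

Let $\sigma_r\geq r+1$ be the first common point of the paths from $r$ and
$r+1$. Then $\sigma_r-r$ has the law of $\sigma_0$, and we claim that
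$\E\sigma_0<\infty$. Until they meet, the two paths use different words.
Thus $\sigma_0$ is distributed as the first common renewal of two
independent renewal processes started at $0$ and $1$. For one such process,
the waiting time until the next renewal is an irreducible, aperiodic,
positive recurrent Markov chain. The product of two independent copies is
then irreducible and positive recurrent. It reaches $(0,0)$ from $(0,1)$ in
finite mean time, proving the claim.

Let $V$, $V'$ be the words given by Lemma~\ref{lem_regeneration} for $X$ and
$X'$, taken independent of each other and of the $W_r$. From time $\tau$
on, the point $X$ reads $V$ and then follows the path from $\tau+\phi(V)$.
We construct $X'$ in the same way. Let
\[
\bar r=p+h+\phi(V)+\phi(V'),\qquad\sigma=\max_{p\leq r<\bar r}\sigma_r .
\]
All the paths starting in $[p,\bar r]$ go through $\sigma$. Hence $X$ and
$X'$ are both in the basis at time $\sigma$, and read the same letters
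afterwards. The event $\{\sigma\leq j\}$ depends only on $V$, $V'$ and
$(W_r)_{r<j}$. Therefore this common sequence of letters has law $\nu$ and
is independent of $\sigma$.

\emph{Before time $\sigma$.} Let $e_k=\Proba(U+U'\geq k)$ for $k\geq0$, where
$U'$ is an independent copy of $U$. Sequences indexed by $\N$ are extended
by zero to negative indices. For $r\geq p$, we have $\Proba(\bar
r>r)\leq\sum_{i\in I}e_{r-i}$: keep only the term $i=\min(r,p+h-1)$. If
$\sigma>j\geq p$, there is $r\in[p,\bar r)$ with $\sigma_r>j$, and we can
take $r\leq j$ since $\sigma_j>j$. Thus
\begin{equation}
\label{eq_sigma}
\Proba(\sigma>j)\leq\sum_{r=p}^j\Proba(\bar r>r)\Proba(\sigma_0>j-r)
\leq\sum_{i\in I}\theta'_{j-i},
\end{equation}
where the sequence $\theta'_k=\sum_{l=0}^ke_l\Proba(\sigma_0>k-l)$ is
summable.

For $j\geq p$, let $L'_j=\min(H,L([p,j]))-\min(H,L([p,j)))$. Then $0\leq
L'_j\leq L_j$ and $\sum L'_j\leq H$. By~\eqref{eq_sigma},
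\begin{equation}
\label{eq_before}
\begin{split}
\E\min(H,L([p,\sigma)))&=\sum_{j\geq p}L'_j\,\Proba(\sigma>j)
\leq\sum_{k\geq0}\theta'_kL'(I+k)\\
&\leq\sum_{k\geq0}\theta'_k\min(H,L(I+k)).
\end{split}
\end{equation}

\emph{After time $\sigma$.} For $l\geq0$, let $n_l$ be the number of visits
to the basis during $[\sigma,\sigma+l]$. Then
$d(T^{\sigma+l}X,T^{\sigma+l}X')\leq\beta^{n_l}$. The numbers
$b_l=\E\beta^{n_l}$ depend only on the tower. They are summable, since the
invariance of $\nu$ gives
$\sum_lb_l=\sum_{k\geq1}\beta^k\int\phi(\omega_0)\dd\nu$. By independence,
\[
\E\sum_{j\geq\sigma}L_j\,d(T^jX,T^jX')\leq\sum_{l\geq0}b_l\,\E L_{\sigma+l}.
\]
As $\sigma>p$ and $\max L_j\leq H$, we have
$L_{\sigma+l}\leq\min(H,L([p,\sigma)+l+1))$. Applying~\eqref{eq_before} to a
translate of $L$, we get $\E
L_{\sigma+l}\leq\sum_i\theta'_i\min(H,L(I+i+l+1))$. The lemma follows with
$\theta_k=\theta'_k+\sum_{i+l+1=k}\theta'_ib_l$. \qed

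\section{The lower bound}
\label{sec_lower}

We turn to the second half of Theorem~\ref{thm_main}. By homogeneity, it is
enough to find constants $t_0$ and $C$ such that, for all $u>0$,
\begin{equation}
\label{eq_goal_lower}
\mu\{|S_L-z|>1/2\}\leq u\quad\Longrightarrow\quad\Theta_L(t_0)\leq Cu.
\end{equation}

\subsection{Pairs of words with the same duration}

In a word, the \emph{starting time} of a letter is the duration of the part
of the word which precedes it.

\begin{lem}
\label{lem_pairs}
There exist $k_0\in\N$, $\delta,c_1\in(0,1)$ and a regenerating law
$\tilde\pi$, whose duration is integrable and aperiodic, such that
\[
\tilde\pi\geq\delta\sum_{h\st m_h>0}m_h\,\frac{\chi_h^++\chi_h^-}{2}.
\]
Here $\chi_h^+$ and $\chi_h^-$ are probability measures on words of one and
the same duration $\ell_h\in[h+k_0,h+C]$, with the following properties.
Under $\chi_h^-$, the letter $a$ never occurs. Under $\chi_h^+$, each
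$j\in[k_0,k_0+h)$ is the starting time of a letter $a$ with probability at
least $2c_1$.
\end{lem}
\begin{proof}
By the renewal theorem, there is $j_0$ such that, in a concatenation of
independent words with law $\pi$, a word starts at any given time $j\geq
j_0$ with probability at least $c$. Let $k_0=j_0+2\phi(a)$, and fix a letter
$b\neq a$. If $h\neq\phi(a)$, let $\boW_h$ be the set of words
$b^{k_0}\alpha b^{k_0}$ with $\phi(\alpha)=h$. If $h=\phi(a)$, let
$\boW_h=\{b^{2k_0+1}\}$. These words avoid $a$, and their common duration
$\ell_h$ satisfies
\[
h+k_0+\phi(a)+j_0\leq\ell_h\leq h+C.
\]

Let $\pi^-$ be the law of the concatenation of $2k_0+1$ independent words
with law $\pi$. Since $\pi(\alpha)=\eta\nu[\alpha]$, we have
$\pi^-(\boW_h)\geq cm_h$. Let $\chi_h^-=\pi^-(\,\cdot\mid\boW_h)$. A word
belongs to at most two of the sets $\boW_h$, so $\pi^-\geq c\sum
m_h\chi_h^-$.

Let $\pi_h^+$ be the law obtained by concatenating independent words with
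law $\pi$ until the duration is at least $\ell_h$. At most $\ell_h$ words
are needed, so the mean duration is at most $Ch$. Let $\chi_h^+$ be this law
conditioned on the duration being exactly $\ell_h$. Then $\pi_h^+\geq
c\chi_h^+$. If $j\in[k_0,k_0+h)$, both $j$ and $\ell_h-j-\phi(a)$ are at
least $j_0$. With probability bounded below, the one-letter word $a$
therefore starts at time $j$ and the total duration is $\ell_h$. This is the
required property of $\chi_h^+$. Finally, we take
\[
\tilde\pi=\frac13\Bigl(\pi+\pi^-+\frac1{\mu(\Delta_0)}\sum_hm_h\pi_h^+\Bigr).
\qedhere
\]
\end{proof}

We sample a word with law $\tilde\pi$ as follows, and call the whole set of
choices a \emph{block}. Draw a uniform sign $\epsilon$. Independently, give
the block type $h$ with probability $\delta m_h$, and call it neutral with
the remaining probability. For a block of type $h$, draw $B^+$ and $B^-$
from $\chi_h^+$ and $\chi_h^-$, and output $B^\epsilon$. For a neutral
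block, draw the output from the normalized remainder of $\tilde\pi$. The
duration of a block does not depend on its sign.

Under $\Proba_s$, we lay independent blocks one after the other, starting at
time $s\in\Z$. Let $\epsilon_k$ be the sign of the $k$-th block. Let $Y_k=0$
if this block is neutral. Otherwise, let $Y_k$ be the sum of the $L_j$ over
the times $j$ at which a letter $a$ would start in this block if its output
were $B^+$. The sequence $(Y_k)$ is independent of the signs, and has
finitely many nonzero terms. We set
\[
R=\sum_k\epsilon_kY_k.
\]
By the renewal theorem, there is $j_1$ such that a block starts at any given
time $j\geq s+j_1$ with probability at least $c$.

A block of type $h$ starting at time $r$ is said to \emph{mark} the interval
$I=r+[k_0,k_0+h)$ if its variable $Y_k$ is at least $c_1L(I)$. Given the
type and the starting time, this has probability at least $c_1$. Indeed,
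the contribution of $I$ to $Y_k$ is at most $L(I)$, and its mean is at least
$2c_1L(I)$.

Let $j_2=j_1+\max_h(\ell_h-h)$, and call a finite family of disjoint
intervals \emph{sparse} if any two of them are separated by at least $j_2$
integers. The blocks needed to mark such a family are separated by gaps of
length at least $j_1$. By independence of the blocks, there is
$c_2\in(0,1)$ such that every sparse family $\boI$ satisfies, for all
sufficiently negative $s$,
\begin{equation}
\label{eq_marked}
\Proba_s(\text{every }I\in\boI\text{ is marked})\geq\prod_{I\in\boI}c_2m(I).
\end{equation}

\subsection{Proof of the second half of Theorem~\ref{thm_main}}

Assume the left side of~\eqref{eq_goal_lower}. We first show that
\begin{equation}
\label{eq_R}
\Proba_s(|R|>1)\leq\bar u\quad\text{for all }s\in\Z,\qquad
\text{where }\bar u=Cu.
\end{equation}
Let $s\leq0$. The outputs of the blocks form a sequence with law $\nu$, so
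they describe the itinerary from time $s$ on under
$\mu(\,\cdot\mid T^sx\in\Delta_0)$. In this representation, $S_L=S'+R/2$
where $S'$ does not depend on the signs. As $S'-R/2$ has the same law as
$S_L$, we get $\Proba_s(|R|>1)\leq2u/\mu(\Delta_0)$.

If $s>0$, we work under $\Proba_{-j_1}$, and let $R'$ be the contribution to
$R$ of the blocks starting in $[s,\infty)$. Reversing the other signs shows
that $\Proba_{-j_1}(|R'|>1)\leq2\Proba_{-j_1}(|R|>1)$. With probability at
least $c$, a block starts at $s$. Conditionally on this, $R'$ has the law of
$R$ under $\Proba_s$. This proves~\eqref{eq_R}.

We may assume that $\bar u\leq1/32$, as otherwise~\eqref{eq_goal_lower} is
trivial. Let $\bar Y_k=\min(1,Y_k)$ and $\bar R=\sum\epsilon_k\bar Y_k$, and
let $\bar R^*$ be the largest absolute value of the partial sums of $\bar
R$. For sums of real numbers with independent uniform signs, L\'evy's
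inequalities state that the tails of the largest term and of the largest
partial sum, in absolute value, are at most twice the tail of the sum. The
contraction principle states that decreasing the absolute values of the
coefficients at most doubles the tail of the sum
\cite[Proposition 2.3 and Theorem 4.4]{LT}. Conditioning on $(Y_k)$, we
deduce that for all $s$
\[
\Proba_s(\max Y_k>1)\leq2\bar u,\qquad\Proba_s(\bar R^*>1)\leq4\bar u.
\]

We iterate these bounds, following Hoffmann-J{\o}rgensen's argument (see
\cite[Chapter 6]{LT}). Restarting after each block with $Y_k>1$, we see that
there are at least $r$ such blocks with probability at most $(2\bar u)^r$.
Their expected number is thus at most $4\bar u$. A block which marks an
interval with $L(I)>1/c_1$ is one of them. Letting $s\to-\infty$
in~\eqref{eq_marked}, we obtain
\begin{equation}
\label{eq_N_small}
N_L(1/c_1)\leq4\bar u/c_2.
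\end{equation}
In the same way, the first partial sum of $\bar R$ to leave $[-1,1]$ lies in
$[-2,2]$. Restarting there gives $\Proba_s(\bar R^*>2r)\leq(4\bar u)^r$, by
induction on $r$. Define $\lambda\geq\log2$ by $e^{2\lambda}=1/(8\bar u)$.
Then
\[
\E_se^{\lambda\bar R}\leq\sum_{r\geq0}e^{2\lambda(r+1)}(4\bar u)^r
=2e^{2\lambda}\leq e^{3\lambda}.
\]

Let $\zeta=1/(3j_2+3)$ and $w=w_{1/c_1}$. If the $k$-th block marks $I$, then
$\bar Y_k\geq w(I)$. By Jensen's inequality,
\[
\E_s\prod_{I\text{ marked}}\cosh(\zeta\lambda w(I))
\leq\E_s\prod_k\cosh(\zeta\lambda\bar Y_k)
=\E_se^{\zeta\lambda\bar R}\leq e^{\lambda/(j_2+1)}.
\]
We expand the product on the left, use~\eqref{eq_marked} and let
$s\to-\infty$. With $c_3=c_2\zeta$, the inequality $\cosh(c_2y)-1\leq
c_2(\cosh y-1)$ gives
\[
\sum_{\boI\text{ sparse}}\ \prod_{I\in\boI}m(I)\bigl(\cosh(c_3\lambda w(I))-1\bigr)
\leq e^{\lambda/(j_2+1)}.
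\]
Any finite family of disjoint intervals splits into $j_2+1$ sparse families,
according to the rank of its intervals modulo $j_2+1$. Consequently,
$Z(c_3\lambda w)\leq e^\lambda$.

Let $t_0=2/(c_1c_3)$. If $L(I)\leq1/c_1$, then $2\lambda w_{t_0}(I)\leq
c_3\lambda w(I)$. For the other intervals, we bound $\cosh(2\lambda
w_{t_0}(I))-1$ by $e^{2\lambda}$ and drop the disjointness condition.
By~\eqref{eq_N_small},
\[
Z(2\lambda w_{t_0})\leq Z(c_3\lambda w)\exp\bigl(e^{2\lambda}N_L(1/c_1)\bigr)
\leq Ce^\lambda.
\]
Using the parameter $2\lambda$ in~\eqref{eq_Theta}, we conclude that
$\Theta_L(t_0)\leq N_L(1/c_1)+Ce^{-3\lambda}\leq C\bar u$. This
is~\eqref{eq_goal_lower}. \qed

\section{Applications}
\label{sec_applications}

Theorem~\ref{thm_main} turns questions about concentration into estimates
on $\Theta_L$, in which the dynamics no longer appears. We give three
examples. Throughout, the tower may be invertible or not, and $K$ is
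separately Lipschitz with constants $L\neq0$. We set
\[
\Sigma_Q=\sum_Im(I)L(I)^Q=\int_0^\infty Qt^{Q-1}N_L(t)\dd t,\qquad
v_L(t)=\sum_Im(I)w_t(I)^2,
\]
so that $N_L(t)\leq v_L(t)\leq\Sigma_2/t^2$. We will use two elementary
bounds:
\begin{gather}
\label{eq_Poisson}
\log Z(w)\leq\sum_Im(I)(\cosh w(I)-1),\\
\label{eq_length_h}
\sum_{|I|=h}L(I)^2\leq\min\bigl(h^2\norm{L}_2^2,\ h\norm{L}_1^2\bigr).
\end{gather}
The first one is obtained by dropping the disjointness condition. The
second one follows from the Cauchy--Schwarz inequality and the fact that
each integer lies in $h$ intervals of length $h$.

\subsection{Moments}

The best moment bound is given by a formula of Rosenthal type.

\begin{thm}
\label{thm_moments}
For every tower and every $Q\geq2$, there exists $C>0$ such that
\[
\E|K-\E K|^Q\leq C\bigl(\Sigma_2^{Q/2}+\Sigma_Q\bigr),\qquad
\E|S_L-\E S_L|^Q\geq C^{-1}\bigl(\Sigma_2^{Q/2}+\Sigma_Q\bigr).
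\]
\end{thm}
\begin{proof}
We claim that, for every $k\geq1$,
\begin{equation}
\label{eq_power}
\Theta_L(kt)\leq C\bigl(N_L(t)+v_L(t)^k\bigr).
\end{equation}
We may assume that $y=N_L(t)+v_L(t)^k$ is at most $1$, and we let
$e^{-\lambda}=y$. Separating in~\eqref{eq_Poisson} the intervals with
$L(I)\leq t$ from the others, we get $\log Z(\lambda w_{kt})\leq
v_L(t)e^{\lambda/k}+N_L(t)e^\lambda\leq2$. Hence $\Theta_L(kt)\leq
y+e^2y^2$, as claimed.

Take $k>Q/2$. We integrate the upper bound of Theorem~\ref{thm_main},
using~\eqref{eq_power} for $t\geq\Sigma_2^{1/2}$ and $\Theta_L\leq1$
otherwise. This gives $\E|K-M|^Q\leq C(\Sigma_2^{Q/2}+\Sigma_Q)$. The case
$Q=2$ shows that
\begin{equation}
\label{eq_mean_median}
|\E K-M|\leq C\Sigma_2^{1/2},
\end{equation}
and the first inequality follows.

For the second one, note that $\psi(ry)\geq r^2\psi(y)$ for $r\in[0,1]$, by
concavity of $\tanh$ on $[0,\infty)$. Thus~\eqref{eq_Jensen} yields $\log
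Z(\lambda w_t)\geq v_L(t)\psi(\lambda/C_1)$. Since $\psi(y)\geq y-\log2$, we
get $\Theta_L(t)\geq4^{-C_1}$ whenever $v_L(t)\geq2C_1$. The function $v_L$
is continuous and nonincreasing. Let $t_*=\inf\{t>0\st v_L(t)\leq2C_1\}$. If
$t_*>0$,
\[
\int_0^{t_*}Qt^{Q-1}N_L(t)\dd t=\sum_Im(I)\min(L(I),t_*)^Q
\leq t_*^Qv_L(t_*)\leq C\int_0^{t_*}t^{Q-1}\Theta_L(t)\dd t.
\]
For $t>t_*$, we have $N_L(t)\leq2C_1$, and hence
$N_L(t)\leq2C_1\Theta_L(t)$. Therefore $\Sigma_Q\leq C\int_0^\infty
t^{Q-1}\Theta_L(t)\dd t$, which is at most $C\,\E|S_L-\E S_L|^Q$ by
Theorem~\ref{thm_main}. The term $\Sigma_2^{Q/2}$ is handled by the case
$Q=2$ and Jensen's inequality.
\end{proof}

\begin{rmk}
The answer depends on the positions of the $L_j$ as well as on their sizes.
Suppose that $\mu(\phi\geq h)\asymp h^{-q}$ with $q>1$, and that the orbit
is sampled every $D$ steps: $L$ is the indicator of
$\{0,D,\dotsc,(n-1)D\}$. The intervals containing at least $k\geq2$ sampling
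times have total mass $O(nD(kD)^{-q})$, and this is the exact order for
$k\leq n/2$. If $Q\geq2$ and $Q>q$, the best bound on $\E|K-\E K|^Q$ is
therefore of order
\[
n^{Q/2}+D^{1-q}n^{Q+1-q}.
\]
An estimate in terms of the norms $\norm{L}_s$ cannot detect the factor
$D^{1-q}$.
\end{rmk}

\subsection{Polynomial tails}

For non-invertible towers, bounds of the following type are due to
\cite{GM,DGM}. We obtain them for invertible towers as well. This includes
the exponent $q=2$ of the stadium billiard, which lies outside the range of
\cite{CG}.

\begin{thm}
\label{thm_FN}
Assume that $\mu(\phi\geq h)=O(h^{-q})$ for some $q>1$. Then, for all $t>0$,
\[
\mu\{|K-\E K|>t\}\leq Ct^{-q}\norm{L}_q^q+Ce^{-ct^2/\Sigma_2}.
\]
If $q>2$, then $\Sigma_2\leq C\norm{L}_2^2$. If $q=2$, then $\Sigma_2\leq
C\norm{L}_2^2\log(e\norm{L}_1/\norm{L}_2)$. If $q<2$, the exponential term
can be omitted.
\end{thm}

The proof relies on a covering lemma.

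\begin{lem}
\label{lem_covering}
Under the same assumption, let $1<s\leq q$ and $r=(q-1)s/(s-1)$. Then
$N_L(t)\leq C(\norm{L}_s/t)^r$.
\end{lem}
\begin{proof}
Among the intervals $B$ with $L(B)>t/3$, consider those which are minimal
for inclusion, and choose a maximal disjoint family $\boB$ of them. An
interval containing no element of $\boB$ is the union of at most two proper
subintervals of elements of $\boB$ and of at most one interval which meets
none of them. Each piece has weight at most $t/3$. Hence every $I$ with
$L(I)>t$ contains an element of $\boB$, and
\[
N_L(t)\leq\sum_{B\in\boB}\sum_{h\geq|B|}hm_h\leq C\sum_{B\in\boB}|B|^{1-q}.
\]
By H\"older's inequality, $t/3\leq|B|^{1-1/s}\norm{L1_B}_s$, so that
$|B|^{1-q}\leq(3\norm{L1_B}_s/t)^r$. It remains to sum over $B$, using
$r\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_FN}]
Let $y=(\norm{L}_q/t)^q$, and suppose that $y<1$. We split~\eqref{eq_Poisson}
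according to whether $\lambda w_t(I)\leq1$ or not. By
Lemma~\ref{lem_covering} with $s=q$,
\[
\log Z(\lambda w_t)\leq\lambda^2\Sigma_2/t^2+e^\lambda N_L(t/\lambda)
\leq\lambda^2\Sigma_2/t^2+Ce^\lambda\lambda^qy.
\]
For $\lambda=\min(t^2/(2\Sigma_2),\frac23\log(1/y))$, this is at most
$\lambda/2+C$. Hence $\Theta_L(t)\leq Cy+Ce^{-3t^2/(4\Sigma_2)}$, which is
also trivially true for $y\geq1$. Theorem~\ref{thm_main}
and~\eqref{eq_mean_median} give the deviation inequality.

The bounds on $\Sigma_2$ follow from~\eqref{eq_length_h}, splitting the sum
at $h=\norm{L}_1^2/\norm{L}_2^2$ when $q=2$. If $q<2$, then
$v_L(t)=t^{-2}\int_0^t2rN_L(r)\dd r\leq Cy$, so $\Theta_L(t)\leq Cy$
by~\eqref{eq_power}. Integrating, we also get $|\E K-M|\leq C\norm{L}_q$,
and the last claim follows.
\end{proof}

\subsection{Necessary and sufficient conditions}

We can now identify the towers which satisfy the inequalities of the
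introduction.

\begin{thm}
\label{thm_criteria}
For every aperiodic Young tower, invertible or not, the following holds.
\begin{enumerate}
\item The inequality~\eqref{eq_poly} with $Q=2$ is equivalent to $\sum
h^2m_h<\infty$.
\item For $Q>2$, each of~\eqref{eq_poly} and~\eqref{eq_weak} is equivalent to
$\mu(\phi\geq h)=O(h^{-Q/2-1})$.
\item For $\gamma\in(0,1]$, an inequality
\[
\mu\{|K-\E K|>t\}\leq C\exp\bigl(-c(t/\norm{L}_2)^{2\gamma}\bigr)
\]
holds for all $K$ and $t$ if and only if $\mu(\phi\geq h)=O(e^{-c'h^\gamma})$
for some $c'>0$. In particular, \eqref{eq_exp} is equivalent to exponential
tails.
\end{enumerate}
\end{thm}

The second item contains the invertible weak inequality left open at the
end of \cite[Section 6]{CG}. For Birkhoff sums in an aperiodic invertible
tower, the third item bounds large deviations at time $n$ by
$Ce^{-cn^\gamma}$, where \cite[Theorem C]{AMM} has the exponent
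$\gamma/(2+2\gamma)$ in place of $\gamma$.

\begin{proof}
We start with necessity. Let $L$ be the indicator of $[0,2n)$. Then
$\Sigma_2\geq n\sum_{h\leq n}h^2m_h$, and Theorem~\ref{thm_moments} settles
the first item. Considering the intervals of length at least $n$ which start
in $[0,n)$, we also have $N_L(n/2)\geq n\mu(\phi\geq n)$. The latter quantity
is at most $1$. By Theorem~\ref{thm_main},
\[
\mu\{|S_L-\E S_L|>cn\}\geq cn\,\mu(\phi\geq n).
\]
The left side is $O(n^{-Q/2})$ under~\eqref{eq_weak}, hence
under~\eqref{eq_poly}, and it is $O(e^{-cn^\gamma})$ under the inequality of
the third item. This gives the stated tails.

We turn to sufficiency. The first item follows from
Theorem~\ref{thm_moments} and~\eqref{eq_length_h}. For the second one, let
$q=Q/2+1>2$, so that $\Sigma_2\leq C\norm{L}_2^2$. As in \cite{GM}, we
interpolate. By Lemma~\ref{lem_covering}, the linear map $L\mapsto(L(I))_I$
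sends $\ell^s$ to weak $L^r(m)$ for all $1<s\leq q$. Here $r\geq s$, and
$1/r$ is a nonconstant affine function of $1/s$. The Marcinkiewicz theorem
\cite[Theorem V.2.4]{SW} shows that this map sends $\ell^s$ boundedly to
$L^r(m)$ for $1<s<q$. For $s=2$, this reads $\Sigma_Q\leq C\norm{L}_2^Q$.
Theorem~\ref{thm_moments} gives~\eqref{eq_poly}, and~\eqref{eq_weak} follows.

For the third item, choose $c_0>0$ with $\sum h^2m_he^{c_0h^\gamma}<\infty$.
We normalize $\norm{L}_2=1$ and take $t\geq1$. As in \cite[Section 3]{CG},
we freeze the variables with $L_j>1/t$. This changes $K$ by at most $t\sum
L_j^2=t$, and the new observable has constants $L'_j\leq\min(L_j,1/t)$. For
these constants,
\[
w_t(I)\leq\min(1,|I|/t^2)\leq|I|^\gamma t^{-2\gamma}.
\]
Let $\lambda=\epsilon t^{2\gamma}$ with $\epsilon\leq c_0$.
By~\eqref{eq_Poisson}, \eqref{eq_length_h} and the bound $\cosh y-1\leq
y^2e^y$ for $y\geq0$,
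\[
\log Z(\lambda w_t)\leq\lambda^2t^{-2}\sum_hh^2m_he^{c_0h^\gamma}
\leq C\epsilon\lambda\leq\lambda
\]
if $\epsilon$ is small enough. Moreover, $N_{L'}(t)\leq
t^{-2}\sum_{h>t^2}h^2m_h\leq Ce^{-c_0t^{2\gamma}}$. Thus
$\Theta_{L'}(t)\leq Ce^{-\epsilon t^{2\gamma}}$. Applying
Theorem~\ref{thm_main} and~\eqref{eq_mean_median} to the new observable, we
obtain $\mu\{|K-\E K|>Ct\}\leq Ce^{-\epsilon t^{2\gamma}}$, which is the
desired inequality. For $\gamma=1$, it is a subgaussian tail bound for a
centered variable, and such a bound is equivalent to~\eqref{eq_exp}.
\end{proof}

\end{document}
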